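\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{fed}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ku}{\Bbbk}
\newcommand{\Sn}{\mathbb S}
\newcommand{\B}{\mathfrak B}
\newcommand{\gA}{\mathfrak A}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\bD}{\overline\Delta}
\newcommand{\tC}{\widetilde C}
\newcommand{\tq}{\widetilde q}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\GK}{\operatorname{GKdim}}

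\begin{document}

\title[Copointed Hopf algebras of finite GK-dimension]{Copointed Hopf algebras of finite Gelfand--Kirillov dimension over the symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'ia Iglesias and Vay classified the finite-dimensional Hopf algebras with coradical $\ku^{\Sn_4}$. We allow finite Gelfand--Kirillov dimension and any $\Sn_n$. Either the diagram is a quantum affine space, or $n\le5$ and the Hopf algebra is built from a quadratic lifting, a connected Hopf algebra and at most one further generator. In the second case we solve the isomorphism problem and, for $n=3,4$, determine which parameters occur. Over $\Sn_4$, exactly seventeen infinite-dimensional examples have the infinitesimal braiding of a finite-dimensional one.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a Hopf algebra whose coradical is a Hopf subalgebra $H$. The graded Hopf algebra of the coradical filtration is then a bosonization $\gr L\simeq R\#H$. One calls $R$ the \emph{diagram} of $L$ and $V=R^1$ its \emph{infinitesimal braiding}. The subalgebra of $R$ generated by $V$ is the Nichols algebra $\B(V)$. When $H=\ku^G$, we say that $L$ is \emph{copointed over $G$}.

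Garc\'ia Iglesias and Vay \cite[Theorem 1.1]{GV} proved that the finite-dimensional copointed Hopf algebras over $\Sn_4$, other than $\ku^{\Sn_4}$, form three families $\cH_\lambda$ of quadratic deformations. The case of $\Sn_3$ is due to Andruskiewitsch and Vay \cite{AV}. For $n\ge 6$ there is no nontrivial finite-dimensional example over $\Sn_n$, as a consequence of \cite{AAHLRV}.

In this article we only assume that the Gelfand--Kirillov dimension is finite. Two new phenomena appear. First, every connected Hopf algebra $C$ of finite GK-dimension intervenes, already through $\cH_\lambda\ot C$. These include all enveloping algebras of finite-dimensional Lie algebras, so a classification has to take $C$ as a parameter. Second, generation in degree one fails even when $C=\ku$: there may be an extra generator $T$, analogous to a divided power.

Both are encoded in a \emph{datum} $\cD$, which gives a Hopf algebra $\cH(\cD)$ by explicit relations; see Definitions \ref{def:datum} and \ref{def:H}. We call $L$ \emph{classical} if the braiding of $V$ satisfies $c^2=\id$, and \emph{exceptional} otherwise. Our main theorem reads as follows.

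\begin{theorem}\label{thm:main}
Let $L$ be a copointed Hopf algebra over $\Sn_n$, $n\ge3$, with $d=\GK L<\infty$. Then $L$ is finitely generated and Noetherian, and $d$ is an integer.
\begin{enumerate}
\item[(a)] If $L$ is classical, its diagram is, as an algebra, a quantum affine space in $d$ variables.
\item[(b)] If $L$ is exceptional, then $n\le5$ and $L\simeq\cH(\cD)$ for an admissible datum $\cD$, unique up to equivalence.
\end{enumerate}
Conversely, each admissible datum defines an exceptional copointed Hopf algebra of finite GK-dimension. For $n=3,4$ every datum is admissible.
\end{theorem}

\begin{proof}
The classical case is Proposition \ref{pro:diagram}. Part (b) is Propositions \ref{pro:all} and \ref{pro:iso}. The assertions about $\cH(\cD)$ are Proposition \ref{pro:hopf}, and the last one is Lemma \ref{lem:nondeg}.
\end{proof}

\subsection{Finite-dimensional Nichols algebras}
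For $n=4$ and $d=0$ we recover the list of \cite{GV}. The answer remains an explicit list whenever $\dim\B(V)<\infty$.

\begin{theorem}\label{thm:17}
Up to isomorphism, there are exactly $17$ infinite-dimensional copointed Hopf algebras $L$ over $\Sn_4$ with $\GK L<\infty$ and $\dim\B(V)<\infty$. Over $\Sn_3$ there are exactly $3$. All of them have GK-dimension one.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} and Lemma \ref{lem:first}, these are the algebras $\cH(\cD)$ with $\cD$ of the second kind and $C=\ku$. They are listed in \S\ref{sec:S4}.
\end{proof}

We state the limits of these results. Classical Hopf algebras are described only at the level of the diagram. For $n=5$ we do not determine which data are admissible; this is a non-collapsing condition of the sort checked by computer in \cite{GV} for $n\le4$, and we use that verification. We make no claim about cocycle deformations when $d>0$.

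Several tools in \S\S\ref{sec:pre}--\ref{sec:nichols} are borrowed. Lemma \ref{lem:bracket} is a case of a construction in \cite{GH}, \cite[\S3.3]{AAH}. The use of inverse pairs goes back to \cite{AZ}, and racks of type D to \cite{AFGV}. Reduction modulo $p$, with its new primitive elements and radical filtrations, comes from \cite{HMV,AHV}. The semisimplification method, and its computation for $\Sn_6$, are those of \cite{AAHLRV}; we adapt them to growth.

After the preliminaries in \S\ref{sec:pre}, we find the possible infinitesimal braidings in \S\ref{sec:nichols}. The algebras $\cH(\cD)$ are constructed in \S\ref{sec:HD} and shown to exhaust the exceptional case in \S\ref{sec:lift}. The list for $\Sn_3$ and $\Sn_4$ is in \S\ref{sec:S4}. The Appendix contains the calculation behind the generator $T$.

\section{Preliminaries}\label{sec:pre}

The field $\ku$ is algebraically closed of characteristic zero. We set $G=\Sn_n$, $n\ge3$, with identity $e$, and $H=\ku^G$, with idempotents $\delta_t$. We write $a^t=t^{-1}at$. The coradical filtration of $L$ is $(L_{(k)})_k$, and $P(L)$ is its space of primitive elements. We refer to \cite{Mo} for Hopf algebras and to \cite{KL} for GK-dimension. We often use that a coalgebra map which is injective on $L_{(1)}$ is injective \cite[5.3.1]{Mo}.

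\subsection{Yetter--Drinfeld modules}
For a field $F$ and a finite group $\Gamma$, let $\cY(F\Gamma)$ be the category of $\Gamma$-graded spaces with a right action such that $(V_g)^t=V_{g^t}$. If $|v|$ denotes the degree, the braiding and the \emph{twist} are
\[
c(u\ot v)=v\ot u^{|v|},\qquad \theta(u)=u^{|u|},
\]
and $\theta_{U\ot V}=c^2(\theta\ot\theta)$. The \emph{support} of $V$ is $\{g:V_g\ne0\}$. A module is \emph{trivial} if its grading and action are trivial.

We identify the semisimple category $\cY=\cY(\ku G)$ with ${}^H_H\mathcal{YD}$, through $f\cdot v=f(|v|)v$ and $v\mapsto\sum_t\delta_t\ot v^t$. In $T(V)\#H$ we then have, for $v\in V$,
\begin{equation}\label{eq:boson}
\delta_tv=v\,\delta_{|v|^{-1}t},\qquad \Delta v=v\bt1+1\bt v,\qquad\text{where }u\bt u'=\sum_tu\delta_t\ot u'^{\,t}.
\end{equation}

\subsection{Nichols algebras associated to symmetric groups}
We need three simple objects of $\cY$, each with a basis $(x_a)_{a\in X}$, $|x_a|=a$.
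\begin{itemize}
\item $W_n^{\sgn}$: $X$ is the class of transpositions and $x_a^t=\sgn(t)x_{a^t}$.
\item $W_n^{\rm FK}$: $X$ is the same, $x_{(ij)}=x_{ij}=-x_{ji}$ for $i<j$, and $G$ permutes the indices.
\item $W^{\rm cyc}$: $n=4$, $X$ is the class of $4$-cycles and $x_a^t=\sgn(t)x_{a^t}$.
\end{itemize}
For $n=3,4,5$ let $\cW_n$ be the set of these modules up to isomorphism; it has $1,3,2$ elements. Put $\cW_n=\emptyset$ for $n\ge6$. For $W\in\cW_n$ the algebra $\B(W)$ is finite-dimensional and quadratic, by results of Milinski--Schneider, Gra\~na and Andruskiewitsch--Gra\~na recalled in \cite[Theorem 2.2]{GV} and \cite[\S1.1]{AAHLRV}.

\subsection{Growth}
Call $V$ \emph{small} if $\GK\B(V)<\infty$. Braided subspaces of a small module are small. So are its reductions modulo a prime, since the ranks of the quantum symmetrizers can only drop.

\begin{lem}\label{lem:PQ}
If $B$ is a Hopf algebra in $\cY(F\Gamma)$ and $\GK B<\infty$, then $P(B)$ and $Q(B)=B^+/(B^+)^2$ are small.
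\end{lem}

\begin{proof}
Filter the subalgebra generated by $P(B)$ by the powers of $F+P(B)$, or filter $B$ by the powers of $B^+$. The associated graded Hopf algebra has GK-dimension at most $\GK B$. It is generated in degree one by $P(B)$, resp. $Q(B)$, so it maps onto the Nichols algebra.
\end{proof}

For finite-dimensional $U,V\in\cY(F\Gamma)$ put $[U,V]=(\id-c^2)(U\ot V)$. If $a\in\supp U$ and $b\in\supp V$ do not commute, then $ab\in\supp[U,V]$.

\begin{lem}\label{lem:bracket}
$\dim\B^k([U,V])\le\dim\B^{2k}(U\oplus V)$ for all $k$.
\end{lem}

\begin{proof}
Grade $B=\B(U\oplus V)$ by giving $U$ weight $1$ and $V$ weight $-1$. The elements $u$ of weight $0$ with $\Delta u\in B_{\ge0}\ot B$ form a subalgebra $B'$. The component of $\Delta$ of weight $(0,0)$ is multiplicative on $B'$. By coassociativity it maps $B'$ into $B'\ot B'$, and it makes $B'$ a connected graded Hopf algebra. For $\xi\in U\ot V$, the image of $\xi-c\xi$ in $B^2$ has middle coproduct term $(\id-c^2)\xi$. These elements thus form a copy of $[U,V]$ in $P(B')$, and the subalgebra they generate maps onto $\B([U,V])$.
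\end{proof}

The Dynkin diagram of a diagonal braiding $(q_{ij})$ has vertex labels $q_{ii}$ and edge labels $\tq_{ij}=q_{ij}q_{ji}$, edges with label $1$ being omitted.

\begin{lem}\label{lem:diag}
A diagonal braiding with one of the following diagrams is not small. In \textup{(i)--(iii)} the characteristic is zero.
\begin{enumerate}
\item[(i)] An edge with a vertex labelled $1$.
\item[(ii)] An edge labelled $q^{-2}$ with both vertices labelled $q\neq\pm1$.
\item[(iii)] A triangle with all labels $-1$.
\item[(iv)] In characteristic $2$: a square with vertex labels $1$ and consecutive edge labels $\zeta,\zeta^{-1},\zeta,\zeta^{-1}$, where $\zeta$ has order $3$.
\item[(v)] In characteristic $3$: a star with three leaves, one leaf being labelled $1$ and all other labels being $-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Case (i) is \cite[Lemma 2.2]{AAH}. Cases (ii) and (iii) are of affine Cartan type, so \cite[Proposition 3.1]{AAH} applies.

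For (iv) and (v) we follow the same proof, using reflection theory over an arbitrary field \cite[Chapters 14, 15]{HS}. The Cartan entries are $a_{ij}=-\min\{m:(m+1)_{q_{ii}}(1-q_{ii}^m\tq_{ij})=0\}$.

For signs $(s_i)_{i\in\mathbb Z/4}$, consider the square with $q_{ii}=\zeta^{(s_i+s_{i+1})/2}$ and $\tq_{i-1,i}=\zeta^{-s_i}$. In characteristic $2$ its Cartan matrix is $A_3^{(1)}$, and reflection at $i$ exchanges $s_i$ and $s_{i+1}$. Alternating signs give (iv).

In (v) all entries along edges are $-1$, except that $a_{ij}=-2$ when $q_{ii}=1$. This matrix is affine, and each of the four reflections preserves the diagram.

In both cases the real roots are therefore those of an affine root system, and they include an infinite arithmetic progression. Each positive real root is the degree of a PBW generator. Hence the Hilbert series dominates $\prod_{k\ge0}(1+t^{1+km})$ for some $m$, and the growth is not polynomial.
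\end{proof}

\subsection{The cobar complex}
Let $L$ be copointed over $G$. The adjoint action of $H$ is a grading $L=\bigoplus L_g$, where $L_g=\{u:\delta_tu=u\delta_{g^{-1}t}\text{ for all }t\}$. We call $L_g$ even or odd according to $\sgn g$. The coproduct respects parity, since $\sgn\in H$ is group-like.

Put $\bD u=\Delta u-u\ot1-1\ot u$, and extend $\bD$ to the cobar differential on $L^{\ot\bullet}$. Since $H$ is commutative, the projection
\[
\Pi(\eta)=\sum_t\Delta^{(k)}(\delta_t)\,\eta\,\Delta^{(k)}(\delta_t),\qquad\eta\in L^{\ot k},
\]
commutes with all coface maps. Its image is a subcomplex $\Omega(L)$, with $\Omega^1(L)=L_e$.

Let $C(L)$ be the largest connected subcoalgebra containing $1$. It is a Hopf subalgebra, and by maximality
\begin{equation}\label{eq:max}
\bD u\in C(L)\ot C(L)\ \Longrightarrow\ u\in C(L).
\end{equation}

\section{Infinitesimal braidings}\label{sec:nichols}

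Let $K$ be the largest abelian normal subgroup of $G$. It has order $3$ for $n=3$, order $4$ for $n=4$, and is trivial for $n\ge5$.

\begin{lem}\label{lem:eight}
Let $F$ be algebraically closed of characteristic $p>n$. If $U\in\cY(FG)$ is simple and $\supp U\not\subseteq K$, then $U^{\oplus8}$ is not small.
\end{lem}

\begin{proof}
We first find simple modules $U_0=U,U_1,\dots$ with $U_{j+1}\subseteq[U_j,U_j]$. For $n\ge4$ they exist because each class outside $K$ contains noncommuting $a,b$ with $ab\notin K$. For $n=3$, the twist has three distinct eigenvalues on $(U\ot U)_{(123)}$, so $[U,U]$ has a summand whose twist has order $3$. If $u$ is a homogeneous vector of such a summand $U_j$, then $u\ot u\in[U_j,U_j]$ has the same twist, and we can continue.

Put $k_j=2^{2^j+2}$, so that $k_0=8$ and $k_{j+1}=(k_j/2)^2$. Splitting $U_j^{\oplus k_j}$ into halves and applying Lemma \ref{lem:bracket} repeatedly gives $\dim\B^{2^j}(U^{\oplus8})\ge k_j$.
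\end{proof}

\begin{lem}\label{lem:frob}
Let $V\in\cY$ be finite-dimensional and small, and let $U\subseteq V$ be simple with twist $1$. Over some field $F$ as in Lemma \ref{lem:eight}, there are a reduction $\overline V$ of $V$ and a simple $U'$ with $\supp U'=\supp U$ such that $\overline V\oplus U'^{\,\oplus8}$ is small.
\end{lem}

\begin{proof}
Take a prime $p\equiv1\pmod{n!}$. Choose Yetter--Drinfeld lattices in $U$ and in a complement, over a discrete valuation ring with residue field contained in $F=\overline{\mathbb F}_p$. They generate a Hopf order in $\B(V)$, whose reduction $B$ has the Hilbert series of $\B(V)$.

Let $u\in U_g$ belong to a homogeneous basis of the lattice, with dual functional $u^*$. The braiding is the flip on $U_g\ot U_g$ and preserves its natural complement. Hence $(u^*)^{\ot m}$ is invariant under the braid group, so it vanishes on the kernel of the symmetrizer. It thus defines an integral functional on the order, with value $1$ at $u^m$. Therefore $u^m\ne0$ in $B$ for all $m$.

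The elements $u^{p^j}$ are primitive of degree $g$. So some simple module $U'$ with $g\in\supp U'$ has infinite multiplicity in $P(B)$. Now apply Lemma \ref{lem:PQ}.
\end{proof}

\begin{lem}\label{lem:typeD}
Let $U,U'\in\cY(\ku\Gamma)$ be finite-dimensional with twist $-1$. If $U\ot U'$ is self-dual and $U\oplus U'$ is small, then $(ab)^2=(ba)^2$ for all $a\in\supp U$, $b\in\supp U'$.
\end{lem}

\begin{proof}
On $U\ot U'$ we have $\theta=c^2$. So $[U,U']$ is the sum of the simple submodules with twist $\ne1$. It is self-dual, and it is small by Lemma \ref{lem:bracket}. A summand with twist $q\ne\pm1$ and its dual would contain vectors of mutually inverse degrees, spanning diagram (ii). Hence $c^4=\id$ on $U\ot U'$. Comparing degrees, $a$ commutes with $(ab)^2$, which is the claim.
\end{proof}

\begin{lem}\label{lem:modular}
The modules $W_6^{\sgn}$ and $W_6^{\rm FK}$ are not small. Neither is the simple module over $\Sn_5$ with twist $-1$ supported on the class of $(12)(345)$.
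\end{lem}

\begin{proof}
Let $F$ have characteristic $p\in\{2,3\}$ and let $a\in G$ have order $p$, with centralizer $\Gamma$. By \cite[Corollary 2.5 and Example 2.8]{AAHLRV} there is a linear braided monoidal functor from the finite-dimensional objects of $\cY(FG)$ to super objects of $\cY(F\Gamma)$. It discards degrees outside $\Gamma$ and Jordan blocks of $a$ of size $p$. It turns blocks of size $1$ into even lines and, for $p=3$, blocks of size $2$ into odd lines. Parity can be encoded by an extra factor $\mathbb Z/2$ in the group, so Lemma \ref{lem:PQ} remains available.

Suppose that the module $U$ in question is small. The image $B$ of $\B(\overline U)$ is then a graded Hopf algebra of finite GK-dimension.

For $\Sn_6$ take $p=3$ and $a=(123)(456)$, as in \cite[Proposition 4.5]{AAHLRV}. Here $\Gamma=O\rtimes\langle\tau\rangle$, with $O=\langle(123),(456)\rangle$ and $\tau=(14)(25)(36)$, and $B^1=0$. For each of the four $3$-cycles $g\in O$, the space $\B^2(\overline U)_g$ is a block of size $2$ and gives an odd line in $B^2$. For each of the three $\Gamma$-conjugates $g$ of $\tau$, the space $\B^3(\overline U)_g$ gives an even line in $B^3$. For $g=\tau$ it is spanned by $x_{(14)}x_{(25)}x_{(36)}$, on which $\tau$ acts by $-1$.

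The coinvariants of $B\#F\Gamma\to F\langle\tau\rangle$ form a braided Hopf superalgebra $B\#FO$ over $\langle\tau\rangle$. Its space of indecomposables is $Q(B)_O\oplus(O\ot F)$, where the subscript denotes coinvariants of the action. This space contains four independent vectors on which $\tau$ acts by $-1$:
\begin{itemize}
\item one even vector of degree $\tau$, coming from $B^3$;
\item two odd vectors of degree $e$, coming from $B^2$;
\item one even vector of degree $e$, namely $(123)(456)^{-1}\ot1$.
\end{itemize}
They span diagram (v), contradicting Lemma \ref{lem:PQ}.

For $\Sn_5$ take $p=2$ and $a=(12)$. Now $\overline U$ is a permutation module with basis $(u_g)$, and $B^1$ has basis $u_{(12)(345)}$, $u_{(12)(354)}$. The ten elements $u_gu_{g^{-1}}=u_{g^{-1}}u_g$ form a basis of $\B^2(\overline U)_e$ permuted by $a$. The three with $g=(12k)(ij)$ are fixed, so they are independent in $B$. They are primitive in $B$, because their middle coproduct terms are $(1+a)(u_g\ot u_{g^{-1}})$. The cycle $(345)$ permutes them. Its eigenvectors for $\zeta$ and $\zeta^{-1}$ span diagram (iv) together with $B^1$, again a contradiction.
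\end{proof}

\begin{pro}\label{pro:small}
Let $V\in\cY$ be small. Then $\dim V<\infty$, and one of the following holds:
\begin{enumerate}
\item[(a)] $V$ is of diagonal type with $q_{ii}=\tq_{ij}=1$, so $\B(V)$ is a quantum affine space;
\item[(b)] $V=W\oplus V_0$, with $W\in\cW_n$ and $V_0$ trivial.
\end{enumerate}
\end{pro}

\begin{proof}
A commuting pair $(g,h)$ in $\Sn_n$ is conjugate to $(g^{-1},h^{-1})$: use inversion on each orbit of $\langle g,h\rangle$. By characters, every simple object of $\cY$ is therefore self-dual. Let $U\subseteq V$ be simple and $g\in\supp U$. By diagram (ii), its twist is $\pm1$. If it is $1$, then $g\in K$ by Lemmas \ref{lem:eight} and \ref{lem:frob}.

Observe next that $W\oplus W'$ is never small for $W,W'\in\cW_n$. Indeed, their supports contain noncommuting $a,b$ with $ab$ of order $3$, and Lemma \ref{lem:typeD} applies.

Let the twist of $U$ be $-1$, so that $g$ has even order. Suppose that $\supp U$ is of type D, that is, it contains $a,b$ which are not conjugate in $\Gamma=\langle a,b\rangle$ and satisfy $(ab)^2\ne(ba)^2$. If $b$ is conjugate to $a^{-1}$ in $\Gamma$, the parts of $U$ over $a^\Gamma$ and $b^\Gamma$ are dual to each other. Otherwise, the parts over $(a^{\pm1})^\Gamma$ and $(b^{\pm1})^\Gamma$ are disjoint and self-dual. Both cases contradict Lemma \ref{lem:typeD}.

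By \cite[Theorem 4.1]{AFGV} for $n\ge5$, and trivially for $n\le4$, the classes of even order that remain have cycle types
\[
(2^2),\ (1,2^2),\ (1^2,2^2),\ (2^2,3),\ (2^4);\qquad (2,3),\ (2^3),\ (1^{n-2},2),\ (4).
\]
In the first five cases $g=a_1g'$, where $g'$ has odd order and centralizes a copy of $\Sn_4$ with normal Klein subgroup $\{e,a_1,a_2,a_3\}$. On $U_{a_ig'}$ the element $g'$ acts trivially and $a_i$ acts by $-1$. The operators $a_{i+1}$ and $a_{i+2}$ on this space are opposite and conjugate, so $a_{i+1}$ fixes some nonzero $u_i\in U_{a_ig'}$. The vectors $u_1,u_2,u_3$ span diagram (iii).

Type $(2,3)$ is excluded by Lemma \ref{lem:modular}. An outer automorphism of $\Sn_6$ reduces type $(2^3)$ to transpositions. If $g$ is a transposition, the part of $U$ over $\Sn_3$ is a sum of $\dim U_g$ copies of $W_3^{\sgn}$, so $\dim U_g=1$. Thus $U$ is $W_n^{\sgn}$ or $W_n^{\rm FK}$, and $n\le5$ by Lemma \ref{lem:modular}. Type $(4)$ gives $W^{\rm cyc}$.

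So $V=V_0$ or $V=W\oplus V_0$, where $W\in\cW_n$ and $V_0$ has twist $1$ and support in $K$. By diagram (i), $V_0$ is as in (a); being small, it is finite-dimensional. Assume that $W$ occurs, and let $U\subseteq V_0$ be simple. If $\supp U\neq\{e\}$, apply Lemma \ref{lem:frob} to $W\oplus U$. Then $[\overline W,U']^{\oplus8}$ is small and nonzero, with odd support, contrary to Lemma \ref{lem:eight}. Hence $U$ has degree $e$. By diagram (i) the elements of $\supp W$, which generate $G$, act trivially on $U$.
\end{proof}

\begin{pro}\label{pro:diagram}
Let $L$ be as in Theorem \ref{thm:main}, with diagram $R$, and put $Q=Q(R)$. If $L$ is classical, the conclusions of the theorem hold. If $L$ is exceptional, then $V=W\oplus V_0$ as in Proposition \ref{pro:small}(b), and $Q^k$ is trivial for all $k\ge2$.
\end{pro}

\begin{proof}
We have $\GK R\le\GK L$ by \cite[Lemma 6.5]{KL}. So $Q$ is small, and $Q^1=V$. The exceptional case follows from Proposition \ref{pro:small}.

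If $c^2=\id$, the quantum shuffle algebra of $V$ is braided commutative, and so is its subalgebra $R$. Then $Q$ is as in Proposition \ref{pro:small}(a), and a graded section $Q\to R$ in $\cY$ induces a surjection $\B(Q)\to R$. The graded algebra of the $R^+$-adic filtration maps onto $\B(Q)$, so this surjection is bijective by comparison of Hilbert series. The remaining properties lift from $\gr L$; see \cite[Proposition 6.6]{KL}.
\end{proof}

\begin{lem}\label{lem:first}
Let $L$ be exceptional, with $\GK L<\infty$. Then $W$ lifts uniquely to a graded subspace of $L_{(1)}$, and \eqref{eq:boson} holds for this lift. Moreover $P(L)\simeq V_0$,
\[
L_{(1)}=H\oplus WH\oplus P(L)H,\qquad\text{and}\qquad C(L)\subseteq L_e.
\]
\end{lem}

\begin{proof}
As $H$ is even, the odd part of $L_{(1)}$ maps isomorphically onto $W\#H$. The error in the formula for $\Delta v$ is an odd element of $H\ot H$, hence zero.

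If $u\in L_e\cap L_{(1)}$ lifts a vector of $V_0$, then $\bD u$ is a cocycle in $H\ot H$. It is a coboundary by cosemisimplicity, so $u$ may be taken primitive. These are all the primitive elements, since $W^G=0=P(H)$.

Finally let $h\in C(L)$. By induction on the coradical degree, $\Pi$ fixes $\bD h$. So $h-\Pi h$ is primitive, hence fixed by $\Pi$, hence zero.
\end{proof}

\section{The Hopf algebras $\cH(\cD)$}\label{sec:HD}

Fix $W\in\cW_n$, with support $X$, and put $\kappa=6-n\neq0$.

\subsection{Quadratic deformations}
Write $\bar x_a=x_{a^{-1}}$, extended linearly, and
\[
q_a=\tfrac12(x_a\bar x_a+\bar x_ax_a),\qquad r=\sum_{a\in X}x_a\bt\bar x_a.
\]
The quadratic relations $\ker(\id+c)$ of $\B(W)$ are spanned by the $q_a$ and by the sum $J$ of their homogeneous components of degree $\ne e$. The tensor $\sum x_a\ot\bar x_a$ spans the trivial part of $W\ot W$, so $r$ is a $2$-cocycle fixed by $\Pi$.

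For $\lambda\in\ku^X$ define $\ell_a^\lambda,f_a^\lambda\in H$ by $\ell^\lambda_a(g)=\lambda_{a^g}$ and $f_a^\lambda=\lambda_a-\ell_a^\lambda$. Let $\gA$ be the space of those $\lambda$ with $\lambda_a=\lambda_{a^{-1}}$ and $\sum\lambda_a=0$. For $\lambda\in\gA$ we have Hopf algebras
\[
A_\lambda=\frac{(T(W)\#H)\ot\ku[z]}{\langle J,\ q_a-f_a^\lambda-z\rangle},\qquad \cH_\lambda=A_\lambda/\langle z\rangle,
\]
with $z$ primitive. The $\cH_\lambda$ are the algebras of \cite{AV,GV}.

Call $A=A_\lambda$ or $\cH_\lambda$ \emph{nondegenerate} if $H\oplus W\#H$ embeds in $A$ and, for $A_\lambda$, if also $z\neq0$. Filter $A$ by giving $W$ and $z$ degree one. If $A$ is nondegenerate, the surjection from $(\B(W)\#H)\ot\ku[z]$, resp. $\B(W)\#H$, onto the associated graded algebra is injective in degrees $\le1$. Hence it is bijective.

\begin{lem}\label{lem:nondeg}
For $n=3,4$, all $\cH_\lambda$ and $A_\lambda$ are nondegenerate.
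\end{lem}

\begin{proof}
For $\cH_\lambda$ this is proved in \cite{AV,GV}. It remains to see that $z\ne0$. Put $A(\mu,\nu)=T(W)\#H/\langle J,q_a-\mu_a+\ell_a^\nu\rangle$. By \cite[Proposition 7.2]{GV}, $T(W)/\langle J,q_a-\mu_a\rangle\ne0$ whenever $\mu_a=\mu_{a^{-1}}$, so $A(\mu,0)\ne0$. The antipode induces an anti-isomorphism $A(\nu,0)\to A(0,\nu)$, and $\Delta$ induces an algebra map $A(\mu,\nu)\to A(\mu,0)\ot A(0,\nu)$. Thus $A_\lambda/\langle z-1\rangle=A(\lambda+1,\lambda)\neq0$.
\end{proof}

\subsection{A cubic derivation}
For $b\in X$ let $X_b$ be the set of the $2(n-2)$ elements of $X$ not commuting with $b$. Define a linear map $D:W\to A$ and a quadratic map $\Phi:\gA\to\ku^X$ by
\begin{align*}
D(x_b)&=-\frac12\sum_{a\in X_b}x_a\,x_b^a\,\bar x_a+x_b\Big(\frac12\sum_{a\in X_b}\lambda_a-2\lambda_b-2\ell^\lambda_b+(n-4)z\Big),\\
\Phi(\lambda)_b&=4\lambda_b^2+\sum_{a\in X_b}\lambda_a\big(\tfrac12\lambda_{a^b}-\lambda_b\big).
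\end{align*}
Here $x_b^a$ denotes the action of $a$ on $x_b$. As $D$ preserves $G$-degrees, it extends to a derivation $T(W)\#H\to A$ vanishing on $H$. For a linear map $\phi$ from $W$ to a Hopf algebra containing $H$, set
\[
\dd\phi(v)=\Delta\phi(v)-\phi(v)\ot1-\sum_t\delta_t\ot\phi(v^t).
\]
The next lemma is proved in the Appendix.

\begin{lem}\label{lem:D}
If $A$ is nondegenerate, then for $v\in W$ and $b\in X$,
\begin{align}
[r,\Delta v]&=\dd D(v)+\kappa\,v\ot z,\label{eq:D1}\\
D(J)=0,\qquad D(q_b)&=-f_b^{\Phi(\lambda)}-\kappa(2\lambda_bz+z^2).\label{eq:D2}
\end{align}
\end{lem}

\subsection{Data}
For a character $\chi$ of a Hopf algebra we put $\psi(h)=h_{(1)}\chi(h_{(2)})$ and $\psi'(h)=\chi(h_{(1)})h_{(2)}$.

\begin{fed}\label{def:datum}
A \emph{datum of the first kind} consists of $W\in\cW_n$, $\lambda\in\gA$, a connected Hopf algebra $C$ of finite GK-dimension, a character $\chi$ of $C$ and an element $z\in P(C)$, such that
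\begin{equation}\label{eq:kind1}
\psi=\psi',\qquad hz=z\psi^2(h)\quad(h\in C),\qquad \lambda=0\text{ or }\chi=\eps.
\end{equation}

A \emph{datum of the second kind} has two further ingredients. One is a Hopf algebra $\tC\supset C$ which is an Ore extension in a variable $T$, with
\[
Th=\psi^{-2}(h)T+\partial(h)\quad(h\in C),\qquad \omega:=\bD T\in C^+\ot C^+.
\]
The other is an extension of $\chi$ to a character of $\tC$, such that
\begin{equation}\label{eq:kind2}
\begin{gathered}
\psi(T)-\psi'(T)=\kappa z,\qquad Tz=z\psi^2(T)-\kappa z^2,\\
\Phi(\lambda)-2\chi(T)\lambda\ \text{ is constant on }X.
\end{gathered}
\end{equation}

Put $A=A_\lambda$ if $z\ne0$ and $A=\cH_\lambda$ if $z=0$. The datum is \emph{admissible} if $A$ is nondegenerate.

Two data of the same kind, with the same $W$, are \emph{equivalent} if there are $g\in G$, $\mu\in\ku^\times$ and a Hopf isomorphism $\varphi:C\to C'$ with
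\[
\lambda_a=\mu\lambda'_{a^g},\qquad\varphi(z)=\mu z',\qquad\chi'\varphi=\chi.
\]
For the second kind, $\varphi$ must extend to a Hopf isomorphism $\tC\to\tC'$ with $\varphi(T)\in\mu T'+C'$ and $\chi'\varphi=\chi$.
\end{fed}

\begin{fed}\label{def:H}
For $\cD$ of the first kind, $\cH(\cD)$ is generated by the Hopf algebras $T(W)\#H$ and $C$, subject to
\[
J=0,\qquad q_a=f_a^\lambda+z,\qquad [C,H]=0,\qquad hv=v\psi(h)\quad(h\in C,\ v\in W).
\]
For $\cD$ of the second kind we replace the algebra $C$ by $\tC$, keep these relations, and add
\[
[T,H]=0,\qquad Tv=v\psi(T)+D(v)\quad (v\in W).
\]
The coproduct of $T$ in $\cH(\cD)$ is $\Delta T=T\ot1+1\ot T+\omega+r$.
\end{fed}

\begin{pro}\label{pro:hopf}
If $\cD$ is admissible, $\cH(\cD)$ is a finitely generated Noetherian exceptional copointed Hopf algebra. Its GK-dimension is $\GK C$ for the first kind and $\GK C+1$ for the second.
\end{pro}

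\begin{proof}
By \cite[Theorem 6.9]{Zh}, $\gr C$ is a polynomial ring in $\GK C$ variables. Taking $h=z$ in \eqref{eq:kind1} gives $\chi(z)=0$. On $C$ we have $\Delta\psi=(\psi\ot\id)\Delta=(\id\ot\psi)\Delta$.

\emph{First kind.} If $\chi\neq\eps$, then $\lambda=0$ and $A$ is a graded Hopf algebra, with $W$ in degree $1$ and $z$ in degree $2$. The rule $hu=u\psi^k(h)$, for $u\in A$ of degree $k$, makes the coalgebra $A\ot C$ a Hopf algebra. If $\chi=\eps$, take the tensor product Hopf algebra. The element $z\ot1-1\ot z$ is primitive and normal, and the quotient by it is $M=\cH(\cD)$. So $M=A\ot_{\ku[z]}C$ is a free right $C$-module on a basis of $\B(W)\#H$. Giving $W$ degree one and $C$ its coradical filtration, we get
\begin{equation}\label{eq:gr}
\gr M=(\B(W)\#H)\ot\gr C.
\end{equation}
This is coradically graded, and the assertions follow.

\emph{Second kind.} Let $M$ be the algebra of the underlying datum of the first kind, and put $\xi=\psi(T)-T\in C$. Extend $\psi^{-2}$ to an automorphism of $M$ fixing $H$ and $W$. We claim that $\partial$ extends to a skew derivation of $M$ by $\partial H=0$ and $\partial v=D(v)+v\xi$.

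The commutation relations with $H$ are clearly respected. Using $hD(v)=D(v)\psi^3(h)$, we find
\begin{equation}\label{eq:ore1}
\partial\big(hv-v\psi(h)\big)=v\big(\psi^{-1}(h)\xi+\psi\partial(h)-\partial\psi(h)-\xi\psi(h)\big).
\end{equation}
This vanishes for all $h$ precisely when $T\mapsto T+\xi$ extends $\psi$ to an algebra endomorphism of $\tC$, as is the case here. For $\rho\in W\ot W$ we have $\partial\rho=D(\rho)+\rho(\xi+\psi\xi)$. By \eqref{eq:D2}, $\partial J=0$ and
\begin{equation}\label{eq:ore2}
\begin{split}
\partial(q_b-f_b^\lambda-z)={}&f_b^\lambda(\xi+\psi\xi)-f_b^{\Phi(\lambda)}-2\kappa\lambda_bz\\
&+\big(z\psi^2(T)-Tz-\kappa z^2\big).
\end{split}
\end{equation}
If $\lambda=0$, only the last bracket remains. If $\lambda\ne0$, then $\chi|_C=\eps$, so $\xi=\chi(T)$ and the first equation of \eqref{eq:kind2} gives $z=0$. Thus, given that first equation, the vanishing of \eqref{eq:ore2} is equivalent to the rest of \eqref{eq:kind2}. This proves the claim, and $\cH(\cD)$ is the Ore extension $M[T]$.

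Now we check the coproduct. Write $\Delta T=\Theta+r$, with $\Theta$ the coproduct of $T$ in $\tC$. Both terms commute with $\Delta H$. The relations of $\tC$ are respected because $r\Delta h=\Delta(\psi^{-2}h)r$. Next,
\[
(\id\ot\psi)\Theta=\Theta+\Delta\xi,\qquad(\psi\ot\id)\Theta=(\id\ot\psi')\Theta=\Theta+\Delta\xi-\kappa(1\ot z).
\]
So $[\Theta,\Delta v]=D(v)\ot1+\sum_t\delta_t\ot D(v^t)+\Delta(v\xi)-\kappa v\ot z$. Adding \eqref{eq:D1} gives $[\Delta T,\Delta v]=\Delta(D(v)+v\xi)$, as required.

Coassociativity holds because $\omega+r$ is a cocycle, and the counit extends by $\eps(T)=0$. The degree in $T$ is a coalgebra filtration, so the coradical is $H$ and an antipode exists \cite[5.2.10]{Mo}.

Finally, $\cH(\cD)$ is a finite module over $\tC$. The map $\partial$ raises the coradical degree of $C$ by a bounded amount, and $\psi$ is the identity on $\gr C$. Giving $T$ a large degree, we get a filtration of $\tC$ with graded algebra $(\gr C)[T]$. The assertions follow.
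\end{proof}

\subsection{Cohomology}
For $M=\cH(\cD)$, with $\cD$ admissible, let $E(M)$ be the quotient complex $\Omega(M)/C^{\ot\bullet}$.

\begin{lem}\label{lem:coh}
We have $H^1E(M)=0$. The group $H^2E(M)$ has basis $r$ for the first kind and vanishes for the second. Consequently $C(M)=C$ and $M_{(1)}=H\oplus WH\oplus P(C)H$.
\end{lem}

\begin{proof}
The dual of $\B(W)\#H$ is a skew group algebra of the quadratic algebra $\B(W)^*$. So the cobar cohomology of $\B(W)\#H$ is $\operatorname{Ext}_{\B(W)^*}(\ku,\ku)^G$. In degree one this is $W^G=0$. In degree two it is $\operatorname{coker}(\id+c)^G$, an invariant tensor $\sum u\ot v$ being represented by $\sum u\bt v$. The projection $\Pi$ selects the part of degree $e$, which is $\ku r$.

Let $\cD$ be of the first kind. By \eqref{eq:gr} and the K\"unneth formula, $\gr E(M)$ has $H^1=0$ and $H^2=\ku r$, and $P(C)\ot r$ embeds in its $H^3$. As $r$ is a cocycle of $M$, removing leading terms successively gives $H^1E(M)=0$ and $H^2E(M)=\ku r\ne0$. Moreover,
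\begin{equation}\label{eq:pr}
p\ot r\text{ is not a coboundary in }E(M)\text{ for }0\ne p\in P(C).
\end{equation}
Indeed, a $2$-cochain with this coboundary could be lowered to filtration degree $\le3$, since $H^2(\gr E(M))$ lies in degree $2$. Then $p\ot r$ would be a coboundary in $\gr E(M)$.

Let $M=M^0[T]$ be of the second kind. The graded coalgebra for the degree in $T$ is $M^0\ot\ku[T]$, with $T$ primitive. In positive $T$-degree, the cohomology of $\Omega(M^0\ot\ku[T])$ is $\ku T$ in degree one and $P(C)\ot T$ in degree two.

So a $1$-cocycle of $E(M)$ has the form $\tau T+u$, with $u\in M^0$. Then $\tau r$ is a coboundary in $E(M^0)$, whence $\tau=0$ and $u\in C$. A $2$-cocycle is cohomologous to $p\ot T+\eta$, with $\eta\in\Omega^2(M^0)$. By \eqref{eq:pr}, $p=0$. Then $\eta$ is cohomologous to a multiple of $r$, which is the coboundary of $T$ in $E(M)$.

The last assertions follow from $H^1E(M)=0$ and Lemma \ref{lem:first}.
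\end{proof}

\section{Liftings}\label{sec:lift}

Throughout this section $L$ is exceptional of finite GK-dimension, $C=C(L)$, and $W\subset L$ is as in Lemma \ref{lem:first}. Then $\gr C$ is a trivial submodule of $R$. The multiplication $W\ot\gr C\to R$ is injective, because the component of $\Delta(vh)$ in $W\ot R$ is $v\ot h$.

\begin{lem}\label{lem:normal}
Let $\phi:W\to L$ preserve $G$-degrees. Suppose that there are $\eta_1,\eta_2\in C\ot C$ with $\dd\phi(v)=(v\bt1)\eta_1+(1\bt v)\eta_2$ for all $v$. Then $\phi(v)=v\xi$ for a unique $\xi\in C$, and
\[
\eta_1=\Delta\xi-\xi\ot1,\qquad\eta_2=\Delta\xi-1\ot\xi.
\]
\end{lem}

\begin{proof}
We first show that an odd $u\in R^k$ vanishes if $\Delta u$ has no component in $W\ot R^{k-1}$. Since $Q^2$ is trivial, the odd part of $R^2\subseteq V\ot V$ is spanned by the tensors $v\ot p+p\ot v$, with $v\in W$ and $p\in V_0$. Embed $R^k$ in $V^{\ot k}$ by the iterated coproduct. A component of $u$ with adjacent factors $V_0,W$ is then the flip of the component with factors $W,V_0$. By parity each component has a factor $W$, and we can move the first such factor to the front. So $u=0$.

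The maps $v\mapsto v\xi$ satisfy the hypothesis, with the stated $\eta_i$. Let $\phi\ne0$, and let $k\ge1$ be minimal with $\phi(W)\subseteq L_{(k)}$. By the injectivity noted above, the $\eta_i$ have filtration degree at most $k-1$. Pass to leading terms $\bar\phi(v)\in\gr^kL$. The components of $\dd\bar\phi(v)$ of bidegrees $(k,0)$ and $(0,k)$ vanish by the counit axiom. So $\bar\phi$ is a morphism $W\to R^k$ in $\cY$.

The component of $\Delta\bar\phi(v)$ in $W\ot R^{k-1}$ is $v\ot\bar\xi$, for some $\bar\xi\in\gr^{k-1}C$ independent of $v$. This follows from the hypothesis if $k\ge2$ and from Schur's lemma if $k=1$. By the first paragraph, $\bar\phi(v)=v\bar\xi$. Subtract a lift and use induction on $k$.
\end{proof}

\begin{lem}\label{lem:L0}
The subalgebra $L^0$ generated by $H$, $W$ and $C$ is $\cH(\cD)$, for an admissible datum $\cD$ of the first kind.
\end{lem}

\begin{proof}
We show by induction on the coradical degree of $h\in C$ that $hv=v\psi(h)$ for a unique $\psi(h)\in C$. For $\phi(v)=hv$ we have
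\[
\dd\phi(v)=(\Delta h-h\ot1)(v\bt1)+(\Delta h-1\ot h)(1\bt v).
\]
The induction hypothesis lets us move $v$ to the left in both terms. Lemma \ref{lem:normal} then gives $\psi(h)$, together with $\Delta\psi=(\psi\ot\id)\Delta=(\id\ot\psi)\Delta$. By uniqueness $\psi$ is multiplicative. So $\chi=\eps\psi$ is a character, and $\psi=\psi'$ is the map attached to it.

Each $\rho\in\ker(\id+c)$ satisfies $\Delta\rho=\rho\bt1+1\bt\rho$. Its image in $L$ therefore lies in the even part $H\ot(\ku\oplus P(L))$ of $L_{(1)}$, which has degree $e$. Hence $J=0$ in $L$.

Write $q_a=F_a+Z_a$, for functions $F_a:G\to\ku$ and $Z_a:G\to P(L)$. The coproduct gives
\[
F_a(gt)=F_a(g)+F_{a^g}(t),\qquad Z_a(gt)=Z_a(g)=Z_{a^g}(t).
\]
So $Z_a$ is a constant $z$ independent of $a$. Averaging over $t$ gives $F_a=f^\lambda_a$, with $\lambda\in\gA$.

From $hq_a=q_a\psi^2(h)$ we obtain $f_a^\lambda(h-\psi^2h)=z\psi^2(h)-hz$ in $H\ot C$. Evaluation at $e$ shows that both sides vanish. If $\lambda\neq0$, it follows that $\chi^2=\eps$, and so $\chi=\eps$, because $\chi+\eps$ is invertible in $C^*$. This proves \eqref{eq:kind1}.

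The datum is admissible, since $A$ maps to $L$. The resulting Hopf map $\cH(\cD)\to L$ is injective on $\cH(\cD)_{(1)}$, hence injective.
\end{proof}

\begin{lem}\label{lem:next}
If $L'\subsetneq L$ is a Hopf subalgebra containing $L_{(1)}$, there is $u\in L_e\setminus L'$ with $\bD u\in L'\ot L'$.
\end{lem}

\begin{proof}
Let $R'$ be the diagram of $L'$, and let $k\ge2$ be minimal with $R'^k\ne R^k$. Then $R^k/R'^k$ is a quotient of $Q^k$, so it is trivial. Choose a vector in the trivial part of $R^k$, outside $R'$, and lift it to $u\in L_e\cap L_{(k)}$. Then $\bD u\in L_{(k-1)}\ot L_{(k-1)}\subseteq L'\ot L'$.
\end{proof}

\begin{pro}\label{pro:all}
$L\simeq\cH(\cD)$ for some admissible datum $\cD$.
\end{pro}

\begin{proof}
Suppose that $L\ne L^0$. By Lemmas \ref{lem:next} and \ref{lem:coh}, there is $T\in L_e\setminus L^0$ with $\bD T=\tau r+\omega$, where $\tau\in\ku$ and $\omega\in C\ot C$. By \eqref{eq:max}, $\tau\ne0$. We normalize so that $\tau=1$ and $\eps(T)=0$. Then $\omega$ is a cocycle in $C^+\ot C^+$.

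For $h\in C$ put $\partial h=Th-\psi^{-2}(h)T$. As $r\Delta h=\Delta(\psi^{-2}h)r$, we have
\[
\Delta\partial h=(\partial\ot\id+\id\ot\partial)\Delta h+\omega\,\Delta h-\Delta(\psi^{-2}h)\,\omega.
\]
By induction and \eqref{eq:max}, $\partial C\subseteq C$. The same formula shows that the abstract Ore extension $\tC=C[T;\psi^{-2},\partial]$ is a connected Hopf algebra with $\bD T=\omega$.

By \eqref{eq:D1}, the map $\phi(v)=[T,v]-D(v)$ satisfies $\dd\phi(v)=[\omega,\Delta v]+\kappa v\ot z$. Lemma \ref{lem:normal} gives $[T,v]=D(v)+v\xi$, with $\xi\in C$ and
\[
\Delta\xi-\xi\ot1=(\psi\ot\id)\omega-\omega+\kappa(1\ot z),\qquad
\Delta\xi-1\ot\xi=(\id\ot\psi)\omega-\omega.
\]
Applying counits,
\begin{equation}\label{eq:xi}
\xi-\eps(\xi)=(\chi\ot\id)\omega+\kappa z=(\id\ot\chi)\omega.
\end{equation}

The relations of $L^0$ hold in $L$, so \eqref{eq:ore1} and \eqref{eq:ore2} vanish. By \eqref{eq:ore1}, $\psi$ extends to an algebra endomorphism of $\tC$ with $\psi(T)=T+\xi$. Then $\eps\psi$ extends $\chi$. By \eqref{eq:xi}, $\psi$ is the map attached to this character, and $\psi(T)-\psi'(T)=\kappa z$. The vanishing of \eqref{eq:ore2} gives the rest of \eqref{eq:kind2}.

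We have found a datum $\cD$ of the second kind and a Hopf map $\cH(\cD)\to L$. It is injective by the description of $\cH(\cD)_{(1)}$ in Lemma \ref{lem:coh}. If its image $L'$ were proper, Lemma \ref{lem:next} and $H^2E(L')=0$ would give $u\notin L'$ with $\bD u\in C\ot C$, contradicting \eqref{eq:max}.
\end{proof}

\begin{pro}\label{pro:iso}
For admissible data, $\cH(\cD)\simeq\cH(\cD')$ if and only if $\cD$ and $\cD'$ are equivalent.
\end{pro}

\begin{proof}
Given $g,\mu,\varphi$, send $\delta_t\mapsto\delta_{t^g}$ and $v\mapsto\sqrt\mu\,v^g$, and use $\varphi$ on $C$ or $\tC$. This multiplies $r$ by $\mu$ and intertwines $D$ with $\mu D'$. So it defines a Hopf isomorphism.

Conversely, let $\varphi:\cH(\cD)\to\cH(\cD')$ be an isomorphism. All automorphisms of $G$ are inner, as $n\le5$, so we may assume that $\varphi|_H=\id$. By Lemma \ref{lem:first}, $W=W'$ and $\varphi|_W$ is a scalar; let $\mu$ be its square. By Lemma \ref{lem:coh}, $\varphi(C)=C'$ and the data are of the same kind. The defining relations give $\lambda=\mu\lambda'$, $\varphi(z)=\mu z'$ and $\chi'\varphi=\chi$ on $C$.

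For the second kind, $\bD(\varphi T-\mu T')\in C'\ot C'$, so $\varphi T\in\mu T'+C'$. Thus $\varphi$ restricts to a Hopf isomorphism $\tC\to\tC'$. Applying it to $Tv=v\psi(T)+D(v)$ shows that $\chi'\varphi(T)=\chi(T)$.
\end{proof}

\section{Copointed Hopf algebras over $\Sn_3$ and $\Sn_4$}\label{sec:S4}

Take $C=\ku$. Data of the first kind give the algebras $\cH_\lambda$. A datum of the second kind is a triple $(W,\lambda,\alpha)$, with $\alpha=\chi(T)$, such that $\Phi(\lambda)-2\alpha\lambda$ is constant. Its Hopf algebra is $\cH_\lambda[T]$, with
\[
[T,H]=0,\qquad[T,v]=D(v)+\alpha v,\qquad\Delta T=T\ot1+1\ot T+r.
\]
Equivalence is generated by the action of $G$ and by rescaling $(\lambda,\alpha)$. For each $W$, the value $\lambda=0$ gives two classes, $\alpha=0$ and $\alpha=1$. We now assume $\lambda\ne0$, so that $\lambda$ determines $\alpha$.

For $n=3$ we have $\Phi(\lambda)_b=6\lambda_b^2$ up to a constant. So $\lambda$ takes two values, and the only class is $\lambda=(2,-1,-1)$, $\alpha=3$. This gives $2+1=3$ algebras.

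For the transpositions of $\Sn_4$, let $\lambda$ take the value $u_i+w_i$ at $(1,i+1)$ and $u_i-w_i$ at the disjoint transposition, $i=1,2,3$. Then $u_1+u_2+u_3=0$. The group acts by permuting the indices and changing the signs of two of the $w_i$. The corresponding values of $\Phi(\lambda)$ are, up to a constant,
\[
8u_i^2+4w_i^2\pm(10u_iw_i-2w_jw_k),\qquad\{i,j,k\}=\{1,2,3\}.
\]
So the conditions are
\begin{equation}\label{eq:system}
4u_i^2+2w_i^2-\alpha u_i\text{ is independent of }i,\qquad5u_iw_i-w_jw_k=\alpha w_i.
\end{equation}

\begin{lem}
Up to equivalence, the solutions of \eqref{eq:system} with $\lambda\ne0$ are
\[
\begin{array}{c|ccccc}
&\rm I&\rm II&\rm III&\rm IV&\rm V\\\hline
u&(2,-1,-1)&(2,-1,-1)&(0,1,-1)&(0,0,0)&(2,-1,-1)\\
w&(0,0,0)&(3,0,0)&(\sqrt2,0,0)&(1,1,1)&(1,4,4)\\
\alpha&4&10&0&-1&-6
\end{array}
\]
\end{lem}

\begin{proof}
If $w=0$, the $u_i$ are roots of one quadratic, which gives I. By the second equation, it is impossible that exactly two $w_i$ are nonzero.

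If only $w_1\ne0$, then $\alpha=5u_1$. Either $u_2=u_3$, which gives II, or $4(u_2+u_3)=\alpha$, which forces $u_1=0$ and gives III.

If all $w_i\neq0$, put $s_i=w_jw_k/w_i$. Then $w_i^2=s_js_k$ and $w_1w_2w_3=s_1s_2s_3$, so $s$ determines $w$ up to two sign changes. Also $5u_i=\alpha+s_i$ and $3\alpha=-\sum s_i$. The first condition becomes $(s_i-s_j)(\alpha+6s_k)=0$ for all $\{i,j,k\}$. Hence $s$ is proportional to $(1,1,1)$ or to a permutation of $(16,1,1)$. These give IV and V.

The five solutions are distinguished by the numbers of zero entries of $u$ and of $w$.
\end{proof}

For $W^{\rm cyc}$ the parameter $\lambda$ has three values $u_i$, and the conditions are \eqref{eq:system} with $w=0$. Only solution I occurs. Over $\Sn_4$ we thus have $(2+5)+(2+5)+(2+1)=17$ algebras.

\section{Appendix}

We prove Lemma \ref{lem:D}. Fix $b\in X$ and write $x=x_b$. Let $N=\{x_a:a\in X_b\}$, except that for $W_n^{\rm FK}$ and $x=x_{ij}$ we choose the signs $N=\{x_{jk},x_{ki}:k\ne i,j\}$. A vector used as an exponent or as a subscript stands for its degree. We write $\ell=\ell^\lambda$ and $f=f^\lambda$.

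The map $s\mapsto-s^b$ permutes $N$; denote its $i$th iterate by $s\mapsto s_i$. For all three modules,
\[
s_4=s,\qquad s_2=\bar s,\qquad x^s=-s_{-1},\qquad s_1^{\,s}=-x,\qquad\bar s^{\,s}=-\bar s.
\]
These follow from $aba=bab$ and $a^{b^2}=a^{-1}$ for $a\in X_b$. Consequently $J$ contains
\begin{equation}\label{eq:rel}
sx+xs_1+s_1s,\qquad s_1\bar x+\bar xs+ss_1.
\end{equation}
The cubic part of $D(x)$ is $\frac12U$, where $U=\sum_{s\in N}ss_{-1}s_{-2}$.

\subsection*{Proof of \eqref{eq:D1}}
We use $(u\bt u')(v\bt v')=uv\bt u'^{\,|v|}v'$. By the invariance of $\sum x_a\ot\bar x_a$,
\[
[r,\Delta x]=\sum_{a\in X}\Big((x_a^{b^{-1}}x-xx_a)\bt\bar x_a+x_a\bt(\bar x_ax-x^a\bar x_a)\Big).
\]
When $a$ commutes with $b$, the quadratic factors lie in $J$ unless they have degree $e$. For the other $a$ we use \eqref{eq:rel}. This gives
\[
[r,\Delta x]=-2q_b\bt x+2x\bt q_b+\sum_s\big(ss_{-1}\bt s_{-2}-s\bt xs_{-1}\big).
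\]
The six middle terms of $\Delta(ss_{-1}s_{-2})$ are
\begin{gather*}
ss_{-1}\bt s_{-2}-s\bar s\bt x+s_{-1}s_{-2}\bt s_{-3}\\
{}+s\bt s_{-1}s_{-2}-s_{-1}\bt xs_{-2}+s_{-2}\bt sx.
\end{gather*}
Summing over $s$, and using \eqref{eq:rel} and $\sum s\bar s=\sum q_s$, we obtain
\[
[r,\Delta x]=\tfrac12(\Delta U-U\bt1-1\bt U)+\Big(\tfrac12\sum_sq_s-2q_b\Big)\bt x+2x\bt q_b.
\]
The cubic part of $D$ is $G$-equivariant, so the first term is its image under $\dd$.

For $\mu\in\ku^X$, consider the maps $x_a\mapsto\mu_ax_a$, $x_a\mapsto x_a\ell_a$ and $x_a\mapsto x_az$. Their images under $\dd$, evaluated at $x$, are respectively
\[
(f_b^\mu\ot1)(1\bt x),\qquad-\sum_tx\delta_t\ot f_{b^t},\qquad x\ot z+(z\ot1)(1\bt x).
\]
Take $\mu_b=\frac12\sum_s\lambda_s-2\lambda_b$ and substitute $q_a=f_a+z$. As $|N|=2(n-2)$, what remains of $[r,\Delta x]-\dd D(x)$ is $(2-(n-4))\,x\ot z$. This is \eqref{eq:D1}.

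\subsection*{Proof of \eqref{eq:D2}}
Let $\mathsf e$ be the derivation of $T(W)\#H$ given by the degree in $W$. The identity
\[
\Delta D(u)=(D\ot\id+\id\ot D)\Delta u+[r,\Delta u]-\kappa(1\ot z)(\mathsf e\ot\id)\Delta u
\]
holds in $A\ot A$ for $u\in H$, and for $u\in W$ by \eqref{eq:D1}. Both sides are derivations, so it holds for all $u\in T(W)\#H$.

For homogeneous $\rho\in J$ it reads $\Delta D(\rho)=D(\rho)\ot1+\sum_t\delta_t\ot D(\rho^t)$. Thus $D(\rho)$ lies in the even part of $A_{(1)}$, which has degree $e$. Since $|\rho|\ne e$, we get $D(\rho)=0$.

To compute $D(q_b)$, move $\bar x$ through $U$ by $\bar xs=-s_1\bar x-ss_1$. After reindexing,
\[
\bar xU+U\bar x=\sum_s\big(-2s\,q_{s_1}\bar s+s\bar s\,\bar s_1s_1\big).
\]
Exchanging $x$ and $\bar x$ exchanges $s_1$ and $\bar s_1$. Also $q_{s_1}\bar s=\bar s(\lambda_{s_1}-\ell_b+z)$, by \eqref{eq:boson}. Hence the cubic part of $D$ contributes to $D(q_b)$ the sum
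\[
\sum_ss\bar s\big(\tfrac12q_{s_1}-\lambda_{s_1}+\ell_b-z\big).
\]
The bracket is unchanged by $s\mapsto\bar s$, so we may replace $s\bar s$ by $q_s$. The function $\ell_b$ commutes with $x$ and $\bar x$, so adding the linear part gives
\begin{align*}
D(q_b)={}&\sum_s(\lambda_s-\ell_s+z)\big(\ell_b-\tfrac12(\lambda_{s_1}+\ell_{s_1}+z)\big)\\
&+(\lambda_b-\ell_b+z)\Big(\sum_s\lambda_s-4\lambda_b-4\ell_b+2(n-4)z\Big).
\end{align*}
The terms mixing $\lambda$ and $\ell$ cancel. The other terms without $z$ add up to $-\Phi(\lambda)_b+\ell_b^{\Phi(\lambda)}=-f_b^{\Phi(\lambda)}$. The terms with $z$ add up to $(n-6)(2\lambda_bz+z^2)$. This proves \eqref{eq:D2}.\qed

\end{document}
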